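\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\text {\rm SL}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Counting zeros in half integral weight]{Counting the zeros of modular forms of half integral weight on a boundary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F30, 30C15}

\begin{abstract}
Folsom and Jenkins proved that asymptotically at least two fifths of the zeros of the canonical basis elements $f_{k,m}$ of the weakly holomorphic Kohnen plus space lie on a boundary arc of a fundamental domain for $\Gamma_0(4)$. We show that the true proportion is three fifths, and in every weight we count the zeros on the arc exactly once $m$ is large. In positive weight our formula starts to hold at $m\sim\kappa(k/12)^3$, where the sharp constant $\kappa=0.5582\ldots$ comes from the partial theta function. We also count the zeros asymptotically when $m$ is proportional to a large positive weight.
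\end{abstract}
\maketitle

\section{Introduction}

Many natural families of modular forms have most of their zeros on circular arcs. Rankin and Swinnerton-Dyer~\cite{RSD} proved this for the Eisenstein series of level one, and Duke and Jenkins~\cite{DJ1} proved it for a canonical basis of weakly holomorphic forms. Their method was carried to levels $2$, $3$ and $4$ in~\cite{GJ,HJ}. Chiriac and Jorza~\cite{CJ} have recently refined it in level one for indices proportional to the weight. In half integral weight, zeros on geodesics have been studied by Moore~\cite{Moore} for Eisenstein series and by J\"a\"asaari~\cite{Ja} for Hecke cusp forms. This paper concerns the canonical basis of half integral weight, whose zeros were first investigated by Folsom and Jenkins~\cite{FJ}.

Write $k=s+\frac12$ and $s=12a+b$, with $a\in\Z$ and
\[b\in\{6,8,9,10,11,12,13,14,15,16,17,19\}.\]
Let $M_k^!$ be the space of weakly holomorphic forms of weight $k$ on $\Gamma_0(4)$ whose expansions in $q=e^{2\pi iz}$ involve only exponents $n$ with $(-1)^sn\equiv0,1\pmod4$. We call such exponents admissible. Extending work of Zagier~\cite{Z}, Duke and Jenkins~\cite{DJ2} constructed a basis
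\[f_{k,m}(z)=q^{-m}+\sum_{n>N}a_k(m,n)q^n\]
of $M_k^!$, where $N$ depends only on $k$ and $-m\le N$ is admissible. Let $4\nu$ be the least $n\not\equiv m\pmod2$ with $a_k(m,n)\ne0$. Let $\epsilon$ be the number of admissible $n\not\equiv m\pmod2$ with $N<n<4\nu$. By~\cite[\S2]{FJ}, the form $f_{k,m}$ has
\begin{equation}\label{total}
\frac k2+\frac{5m}4-\nu=\frac{5m}4+5a-\epsilon+O(1)
\end{equation}
zeros modulo $\Gamma_0(4)$ in the upper half plane $\mathcal H$. Let $Z=Z(k,m)$ be the number of these, with multiplicity, on the arc
\[\cA=\left\{-\tfrac14+\tfrac14e^{i\theta}\ \middle|\ 0<\theta<\pi\right\}.\]
The main theorem of~\cite{FJ} states that $Z\ge\frac m2+2a$ if $m\ge9|a|+109$. We know of no later improvement.

Let $W$ be the least integer satisfying
\[W\ge\frac{3m+s-7}6,\qquad W\equiv m+\frac{s(s+1)}2\pmod2,\]
and define the \emph{defect} $D=D(k,m)$ by
\[Z=\frac k2+\frac{5m}4-\nu-W-D.\]
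Thus exactly $W+D$ zeros lie off $\cA$. Our main result is the following.

\begin{thm}\label{mainthm}
There is an absolute constant $B$ such that the following hold whenever $m\ge3(|a|-a)$ and $|k|+m\ge B$.
\begin{enumerate}
\item[(i)] If $k>0$, then $Z\ge\frac{3m}4+2a$. If $k<0$, then
\[Z\ge\max\left\{\tfrac{3m}4+5a-B,\ \tfrac m2+2a\right\}.\]
\item[(ii)] There are $W$ zeros off $\cA$ with representatives within distance $B/(|k|+m)$ of the arc
$\mathcal B=\{\frac m2+\frac14e^{i\theta}\mid\frac\pi3\le\theta\le\frac{2\pi}3\}$. In particular, $D\ge0$ and $Z\le\frac{3m}4+3a+8$.
\item[(iii)] We have $\epsilon\le2|a|+B$.
\end{enumerate}
Consequently, the proportion of the zeros of $f_{k,m}$ lying on $\cA$ tends to $\frac35$ whenever $m/|k|\to\infty$.
\end{thm}

Part (iii) replaces the bound $\epsilon\le\frac{3m}4+3a+O(1)$, on which the nonvanishing result \cite[Theorem~1.4]{FJ} rests, by a bound independent of $m$.

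The exact count depends on the partial theta function. By \cite{KLV,KS,Kostov}, there is a constant $\tilde q=0.309249\ldots$ with the following property. The entire function $\sum_{j\ge0}p^{j(j+1)/2}\zeta^j$ has only simple negative zeros if $0<p<\tilde q$, and it has nonreal zeros if $\tilde q<p<1$. Put
\[\kappa=\left(\frac{2\log\tilde q}{\pi}\right)^2=0.5582\ldots.\]

\begin{thm}\label{posthm}
Let $\eta>0$. The following hold for all but finitely many pairs $(k,m)$ with $k>0$ and $m\ge0$.
\begin{enumerate}
\item[(i)] If $m\ge(\kappa+\eta)a^3$, then exactly $W$ zeros of $f_{k,m}$ lie off $\cA$, and all zeros on $\cA$ are simple.
\item[(ii)] If $m\le(\kappa-\eta)a^3$, then more than $W$ zeros lie off $\cA$.
\end{enumerate}
\end{thm}

In negative weight the answer involves the sign of one Fourier coefficient.

\begin{thm}\label{negthm}
Fix $k<0$ and let $m$ be sufficiently large. If $\nu>0$, then $D=0$. If $\nu\le0$ and $L=\max\{1,\lceil2|\nu|\rceil\}$, then
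\begin{equation}\label{negD}
D=\begin{cases}L-1&\text{if }(-1)^{L+s(s+1)/2}a_k(m,4\nu)<0,\\ L&\text{otherwise.}\end{cases}
\end{equation}
Hence $Z=\frac{3m}4+5a+\epsilon+O(1)$, with an absolute implied constant. Moreover $\epsilon=0$ for infinitely many $m$, so the bound $\frac{3m}4+5a-B$ is best possible apart from the value of $B$.
\end{thm}

The next theorem describes what happens below the threshold of Theorem~\ref{posthm}. Its first part includes the cusp forms in the basis. As usual, $\Delta$ is the discriminant function and $E_2$ is the Eisenstein series of weight two.

\begin{thm}\label{asymthm}
Let $k\to+\infty$.
\begin{enumerate}
\item[(i)] Suppose that $m/k\to t\in(-\frac13,\infty)$. Define $v_t>0$ by $E_2(iv_t)=-3t$, put $\varphi(w)=6\pi t\Im w-\log|\Delta(w)|$, and let
\[I_t=\left\{\theta\in(0,\tfrac{2\pi}3)\ \middle|\ \sin\theta>v_t,\ \varphi(e^{i\theta})>\varphi(iv_t)\right\}.\]
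Then
\[\frac Zk\longrightarrow\frac1{2\pi}\int_{I_t}(1+\pi t\sin\theta)\,d\theta.\]
If $m\ge0$, then also $D\gg_t k$.
\item[(ii)] If $m/k\to\infty$ and $m=o(k^3/\log^2k)$, then $D\sim2\sqrt{a^3/m}$.
\end{enumerate}
\end{thm}

The only other possible finite limit of $m/k$ is $-\frac13$, and then $Z=o(k)$ by~\eqref{total}. For Zagier's two bases the exact count is very simple.

\begin{cor}\label{zagiercor}
For large $m$ we have $Z(\frac12,m)=\lfloor\frac{3m}4\rfloor$. For large $m$ we also have $Z(\frac32,m)=\lfloor\frac{3m}4\rfloor+2$ if $m$ is an odd square, and $Z(\frac32,m)=\lfloor\frac{3m}4\rfloor+1$ otherwise.
\end{cor}

For square $m$, Folsom and Jenkins interpret the zeros of $f_{3/2,m}$ as points where the generating function of the Hurwitz class numbers equals a mock modular Poincar\'e series. They find $\frac m2-1$ such points on $\cA$. The corollary shows that for large $m$ there are exactly $\lceil\frac{3m}4\rceil+1$.

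Our results have two limitations. Unlike the constants in~\cite{FJ}, ours have not been computed. Also, for $k\to-\infty$ with $m/|k|$ bounded we prove only the inequalities of Theorem~\ref{mainthm}.

The proofs start from the contour integral of~\cite{DJ1,FJ}. We apply it to the expansion of $f_{k,m}$ at another cusp, with a contour that depends on the point, as in~\cite{CJ}. We then use the argument principle, which gives upper bounds as well as lower bounds. Several other ideas have precedents. Ghosh and Sarnak~\cite{GS} detect zeros where a single Fourier term dominates. A theta function governs a similar transition for Eisenstein series in~\cite{RVY}. Kimmel~\cite{Kimmel} locates zeros of Poincar\'e series where two terms balance, and Rudnick~\cite{Ru} studies zeros of modular forms through limits of subharmonic functions.

Section~\ref{secdef} fixes notation, and section~\ref{secmain} contains the main argument. The residue formula is proved in section~\ref{secres}, and the Fourier coefficients are evaluated in section~\ref{seccoef}. Theorem~\ref{asymthm} is proved in section~\ref{secasym}, and the supporting estimates are in section~\ref{secbounds}.

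\section{Definitions}\label{secdef}

We write $\Gamma=\SL_2(\Z)$, $\tau=x+iy$ and $e(\tau)=e^{2\pi i\tau}$, and we use principal branches. The letters $c$ and $C$ denote positive constants which may change from line to line. By~\cite{DJ2}, we have $N=4a+1$ if $b\in\{6,8,10\}$, $N=4a+3$ if $b\in\{9,11,13\}$, and $N=4a+4$ otherwise. The $a_k(m,n)$ are integers and satisfy the duality $a_k(m,n)=-a_{2-k}(n,m)$. Put
\[\ell=\frac N4,\qquad\mu=\frac m4,\qquad M=|k|+|m|,\qquad\sigma=(-1)^{s(s+1)/2}.\]
Then $a<\ell\le\frac k{12}$, $k=12\ell+O(1)$, and $\ell<\nu-\epsilon\le\ell+1$.

For $f\in M_k^!$ write $f(z)=F_0(4z)+F_1(4z)$, where the two summands collect the even and the odd exponents. The plus space condition implies (see \cite{Kohnen} and \cite[\S5]{EZ}) that $\bF=(F_0,F_1)^t$ satisfies
\begin{equation}\label{transf}
\bF(\tau+1)=\begin{pmatrix}1&0\\0&(-1)^si\end{pmatrix}\bF(\tau),\qquad
\bF(-1/\tau)=\sigma(\tau/i)^kH\bF(\tau),
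\end{equation}
where $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Hence $\bF(\gamma\tau)=J_k(\gamma,\tau)\bF(\tau)$ for $\gamma\in\Gamma$. If $\gamma^{-1}\infty=p/d$ in lowest terms, then $J_k(\gamma,\tau)$ is $(d\tau-p)^k$ times a constant unitary matrix. On the generators one checks that $J_{2-k}^tJ_k=(d\tau-p)^2I$.

From now on $\bF$ belongs to $f_{k,m}$. Let $\be$ be the standard basis vector indexed by $m\bmod2$, and let $\be'$ be the other one. Define
\[G(\tau)=\sigma\sqrt2\,\be'\cdot\bF(\tau)=\sum_{n\in\nu+\Z_{\ge0}}g(n)e(n\tau),\qquad g(n)=\sigma\sqrt2\,a_k(m,4n).\]
By~\eqref{transf},
\begin{equation}\label{cusp}
f_{k,m}\left(\frac{m+1}2-\frac1{4\tau}\right)=(\tau/i)^kG(\tau).
\end{equation}
This change of variable normalizes $\Gamma_0(4)$, and it takes the line $\cL=\{x=\frac12\}$ to an arc equivalent to $\cA$. So $Z$ is the number of zeros of $G$ on $\cL$. Note also that $G(-\bar\tau)=\overline{G(\tau)}$.

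For $\gamma\in\Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty$ is the stabilizer of $\infty$, put
\[h_\gamma=\Im\gamma\tau,\qquad\bT_\gamma(\tau)=e(-\mu\gamma\tau)J_k(\gamma,\tau)^{-1}\be,\qquad T_\gamma=\sigma\sqrt2\,\be'\cdot\bT_\gamma.\]
We also index these by the cusp $\gamma^{-1}\infty$, so that $h_{p/d}=y/|d\tau-p|^2$. Let
\[\phi(w)=2\pi\mu\Im w-\ell\log|\Delta(w)|,\qquad\Phi(v)=\max_{\Im w=v}\phi(w).\]
If $\ell\ge0$, then $\Phi(v)=\phi(iv)$, because $1/\Delta$ has positive coefficients. We have
\begin{equation}\label{norm}
\|\bT_\gamma(\tau)\|=(h_\gamma/y)^{k/2}e^{2\pi\mu h_\gamma}=(h_\gamma/y)^{k/2-6\ell}|\Delta(\tau)|^\ell e^{\phi(\gamma\tau)}.
\end{equation}
From~\eqref{transf} we find that $T_\infty=0$ and that
\begin{equation}\label{terms}
\begin{gathered}
T_0(\tau)=(\tau/i)^{-k}e(\mu/\tau),\qquad T_n(\tau)=e(n\nu)T_0(\tau-n)\quad(n\in\Z),\\
T_{1/2}(\tau)=\sigma\sqrt2\,(1-2\tau)^{-k}e\left(\frac{\mu\tau}{2\tau-1}\right).
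\end{gathered}
\end{equation}
The last formula uses $\gamma\tau=-1/(2-1/\tau)$ and the fact that $H\operatorname{diag}(1,-1)H$ interchanges $\be$ and $\be'$. In particular, $|T_n|=\|\bT_n\|$ and $|T_{1/2}|=\sqrt2\|\bT_{1/2}\|$.

We attach to a height $y$ the angle $\theta\in(0,\pi)$ with $y=\frac12\cot\frac\theta2$, so that $h_0=h_1=\sin\theta$ on $\cL$. Put
\[r(y)=\frac\mu{y^2+\frac14}+\frac k\pi\arctan\frac1{2y}=m\sin^2\frac\theta2+\frac{k\theta}{2\pi}.\]
The argument of $T_0(x+iy)$ changes by $2\pi r(y)$ as $x$ runs from $-\frac12$ to $\frac12$. On $\cL$ we have
\begin{equation}\label{online}
e(-\tfrac\nu2)(T_0+T_1)=2|T_0|\cos\pi(r(y)-\nu),\qquad e(-\tfrac\nu2)T_{1/2}=\omega|T_{1/2}|.
\end{equation}
Here $\omega=\sigma(-1)^{k/2+\mu-\nu}$, and the exponent is an integer by~\eqref{total}. The numbers $h_0$, $h_1$, $h_{1/2}$ coincide on $\cL$ at $\theta=\frac{2\pi}3$, and we write
\[y_*=\frac1{2\sqrt3},\qquad r_*=r(y_*)=3\mu+\frac k3.\]

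\section{Proof of Theorems~\ref{mainthm} and~\ref{posthm}}\label{secmain}

In this section we assume that $m\ge3(|a|-a)$ and that $M$ is large. Then $\mu\ge0$, and $\mu\ge\frac32|\ell|$ if $\ell<0$. It follows that
\begin{equation}\label{mono}
k+4\pi\mu h\gg M\qquad(h\ge0.8).
\end{equation}

We count zeros of $G$ modulo $1$ and order them by decreasing height. Call $r\in\nu+\Z$ \emph{good} if there is a height $y$ such that $G$ has no zero at height $y$, has exactly $r-\nu$ zeros above it, and satisfies $G(iy)>0$.

\begin{lemma}\label{goodlem}
Let $r\in\nu+\Z$.
\begin{enumerate}
\item[(a)] If $\Re(G(\tau)e(-r\tau))>0$ on a horizontal line, then $r$ is good. The same holds if $r=r(y)$ and $\Re(G/T_0)>0$ at height $y$ for $|x|\le\frac12$.
\item[(b)] If $r$ and $r+1$ are good, then the $(r-\nu+1)$st zero of $G$ is simple and lies on $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are $j$ zeros above the line, then the argument of $G$ changes by $2\pi(\nu+j)$ over a period. Under either hypothesis of (a), this differs from $2\pi r$ by less than $\pi$. So $j=r-\nu$, and clearly $G(iy)>0$. In (b) there is exactly one zero between the two heights. By symmetry it has $x=0$ or $x=\frac12$, and the first case would force $G(iy)$ to change sign.
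\end{proof}

The next two propositions are proved in section~\ref{secbounds}. Let $C_0$ and $C_1$ be large absolute constants. Put $r_0=\frac95\ell+C_0$ if $\ell\ge0$. If $\ell<0$, put $r_0=|\ell|+C_0$ and $v_0=3|\ell|/(\pi\mu)$. We call a height $y\in[y_*,M]$ \emph{regular} if $|k|+\mu/y\ge M^{1/4}$ and there is a $v\in[M^{-2},\sin\theta)$ with
\begin{equation}\label{regular}
\phi(-1/\tau)-\Phi(v)\ge C_1\log M\qquad(|x|\le\tfrac12).
\end{equation}
When $\ell<0$ we require in addition that $v=v_0\le\frac34\sin\theta$.

\begin{proposition}\label{lineprop}
Let $y\ge y_*$.
\begin{enumerate}
\item[(a)] If $\sin\theta\ge0.86$ or $r(y)\ge r_0$, then $y$ is regular.
\item[(b)] If $y\ge y_*+C/M$ is regular and $r(y)\in\nu+\Z$, then $\Re(G/T_0)>0$ at height $y$ for $|x|\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{threeprop}
Let $\tau\in\mathcal H$, and let $\gamma_0$ maximize $h_\gamma$. Then
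\[G(\tau)=\sum_{h_\gamma>0.8}T_\gamma(\tau)+O\left(e^{-cM}\|\bT_{\gamma_0}(\tau)\|\right),\]
and each term of the sum satisfies $\|\bT_\gamma\|\le(h_\gamma/h_{\gamma_0})^{cM}\|\bT_{\gamma_0}\|$.
\end{proposition}

A cusp with $h_\gamma>\frac12$ is a vertex of every Farey triangle containing $\tau$. So this sum has at most three terms.

\subsection{The lower part of the line}
Let $\xi=r_*-\nu$. Since $4\nu\not\equiv m\pmod2$, the number $12\xi$ is an odd integer. Fix a large constant $C_2$, and choose an integer $j_1\in(\xi-C_2-2,\xi-C_2]$ with $(-1)^{j_1}=\omega$. By~\eqref{mono} we have $-r'(y)\asymp M$ near $y_*$. So $r_1=\nu+j_1$ equals $r(y_1)$ for a height $y_1$ with $y_1-y_*\asymp C_2/M$. By Proposition~\ref{lineprop}, there are exactly $j_1$ zeros above $y_1$. We now count the zeros on $\cL$ below $y_1$.

On $\cL$ with $y<y_*$ we have $h_{1/2}=1/(4y)$, and every other $h_\gamma$ is at most $y/(y^2+\frac14)$. By Proposition~\ref{threeprop}, there are no zeros on $\cL$ with $y\le y_*-C/M$.

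Near $y_*$ we use the variable $u=\xi+r'(y_*)(y-y_*)$. Differentiating~\eqref{terms} along $\cL$ at $y_*$ gives
\[\pi r'=-\tfrac32k-3\sqrt3\pi\mu,\qquad\frac d{dy}\log\left|\frac{T_{1/2}}{T_0}\right|=-\tfrac{3\sqrt3}2k-9\pi\mu=\sqrt3\,\pi r'.\]
Therefore~\eqref{online} and Proposition~\ref{threeprop} give, for bounded complex $u-\xi$,
\begin{equation}\label{model}
\frac{G(\frac12+iy)}{T_{1/2}(\frac12+iy)}=1+\omega\sqrt2\,e^{-\sqrt3\pi(u-\xi)}\cos\pi u+O(1/M).
\end{equation}
The real zeros of the main term lie in the intervals $(j-\frac12,j+\frac12)$ with $j\in\Z$ and $(-1)^j=-\omega$. On such an interval the function $\log|\sqrt2\cos\pi u|-\sqrt3\pi(u-\xi)$ is strictly concave. Its maximum, attained at $j-\frac13$, is
\[\sqrt3\pi\left(\xi-j+\frac13-\frac{\log2}{2\sqrt3\pi}\right)=\sqrt3\pi\,(\xi-j+0.269\ldots).\]
As $12(j-\xi)$ is odd, the interval contains two simple zeros if $j\le\xi+\frac14$, and none otherwise.

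Up to translation, only finitely many main terms occur in~\eqref{model}, and the left side is real for real $y$. By Hurwitz's theorem, $G$ has exactly $Z^*-j_1$ zeros on $\cL$ below $y_1$, all simple. Here $Z^*$ is the largest integer with
\[Z^*\le\xi+\tfrac54,\qquad(-1)^{Z^*}=\omega.\]
Comparing with the definition of $W$, we see that $Z^*+W=\frac k2+5\mu-\nu$. We conclude that
\begin{equation}\label{defect}
\text{$D$ is the number of zeros of $G$ above $y_1$ which are not on $\cL$.}
\end{equation}

\subsection{Proof of Theorem~\ref{mainthm}}
The ideal triangles $(0,1,\infty)$ and $(0,\frac12,1)$ together form a fundamental domain for $\Gamma_0(4)$. By~\eqref{defect}, exactly $W$ inequivalent zeros in this domain lie below $y_1$ and off $\cL$. At such a zero only $T_0$, $T_1$, $T_{1/2}$ can occur in Proposition~\ref{threeprop}. So the two largest of $h_0$, $h_1$, $h_{1/2}$ have ratio $1+O(1/M)$. Since $y_1=y_*+O(1/M)$, the zero is within $O(1/M)$ of one of the geodesic segments joining $\frac12+iy_*$ to $\frac{2+i}5$ and $\frac{3+i}5$. Under~\eqref{cusp} these segments are equivalent to the two halves of $\mathcal B$. Also $Z\le\xi+\frac54\le\frac{3m}4+3a+8$. This proves (ii).

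By Proposition~\ref{lineprop} and the intermediate value theorem, every $r\in\nu+\Z$ in $[r_0,r_1]$ is good. We have $r(y)=\mu+\frac k6$ at $\theta=\frac\pi3$, and $dr/d\theta\gg M$ when $\sin\theta\ge0.86$. As $\sin\frac\pi3>0.86$, every $r\in\nu+\Z$ in $[\mu+\frac k6-cM,r_1]$ is good as well. A good number is at least $\nu$, so $\nu\le r_0+1$. This proves (iii).

Lemma~\ref{goodlem}(b) now gives
\[Z\ge\max\left\{3\mu+\tfrac k3-r_0,\ 2\mu+\tfrac k6+cM\right\}-O(1).\]
This proves (i) for $k<0$. For $k>0$ it gives $Z\ge\frac{3m}4+\frac{11}5a-O(1)$, which suffices when $a$ is large. For the finitely many remaining positive weights, Proposition~\ref{fixedprop} below gives $D=0$ and $\nu\le\frac k{12}+1$. Hence
\[Z=Z^*>\xi-\frac34\ge\frac{3m}4+\frac{k-7}4\ge\frac{3m}4+2a-\frac18.\]
Since $Z-\frac{3m}4\in\frac14\Z$, part (i) follows.\qed

\subsection{Proof of Theorem~\ref{posthm}}
Suppose that there are infinitely many exceptions. We may pass to a subsequence on which $k$ is fixed or $k\to\infty$. If $k$ is fixed, then $m\to\infty$, and Proposition~\ref{fixedprop} gives a contradiction. If $k\to\infty$ and $m\le k^{5/2}$, then $D>0$ by Theorem~\ref{asymthm}, as claimed in (ii). If $k\to\infty$ and $m\ge k^{5/2}$, we apply Proposition~\ref{largeprop}. Its parameter is $\alpha\sim\frac\pi2\sqrt{m/a^3}$, so the critical value $\alpha=\log(1/\tilde q)$ corresponds to $m\sim\kappa a^3$.\qed

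\section{Residue sums}\label{secres}

The following approximation holds for all $k$ and $m$, with an absolute constant~$C$.

\begin{thm}\label{resthm}
Let $\tau\in\mathcal H$, $v>0$ and $X=2+M+y+y^{-1}+v+v^{-1}$. At most $X^C$ cosets satisfy $h_\gamma>v$, and
\[\Big\|\bF(\tau)-\sum_{h_\gamma>v}\bT_\gamma(\tau)\Big\|\le X^C|\Delta(\tau)|^\ell e^{\Phi(v)}.\]
\end{thm}

\begin{proof}
The first claim follows by counting pairs $(p,d)$ with $|d\tau-p|^2<y/v$.

Let $\bA,\bA^*$ be the vectors attached to the first two basis elements of $M_k^!$, and let $\bB,\bB^*$ be those for $M_{2-k}^!$. Their orders at $\infty$ are $\ell$, $\ell'$, $-\ell'-1$ and $-\ell-1$ respectively, where $\ell-\ell'\in\{\frac14,\frac34\}$. By~\cite{DJ2}, the vectors $\Delta^{-a}\bA$, $\Delta^{-a}\bA^*$, $\Delta^a\bB$ and $\Delta^a\bB^*$ depend only on $b$. Put
\[K(\tau,w)=\frac{\bA(\tau)\bB^*(w)^t+\bA^*(\tau)\bB(w)^t}{j(w)-j(\tau)}.\]
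The generating function of~\cite{DJ2}, quoted in~\cite[\S3]{FJ}, states that the sum of the four entries of $K$ is $\sum_mf_{k,m}(\tau/4)e(mw/4)$ when $\Im w$ is large. Separating the exponents by parity in each variable gives, for large $V$,
\[\bF(\tau)=\int_{-1/2+iV}^{1/2+iV}K(\tau,w)\be\,e(-\mu w)\,dw.\]
The integrand has period $1$.

Suppose that $\tau$ is not elliptic and that no $h_\gamma$ equals $v$. Put $R(\tau)=-2\pi i\operatorname{Res}_{w=\tau}K(\tau,w)$. We have
\[K(\tau,\gamma w)\,d(\gamma w)=K(\tau,w)J_k(\gamma,w)^{-1}dw,\]
so moving the contour down gives
\begin{equation}\label{exact}
\bF(\tau)=R(\tau)\sum_{h_\gamma>v}\bT_\gamma(\tau)+\int_{-1/2+iv}^{1/2+iv}K(\tau,w)\be\,e(-\mu w)\,dw.
\end{equation}
Take $v=2$ and let $y\to\infty$. We obtain $(R(\tau)-I)\be=O_{k,m}(e^{-2\pi(\ell+\mu)y})$ for every $m$. Since $R$ is a Laurent series in $e(\tau/4)$ which does not depend on $m$, it follows that $R=I$ (compare \cite[Proposition~5.1]{FJ}). By continuity, \eqref{exact} then holds at elliptic points too.

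Now let $v/2\le\Im w\le v$. Let $Y$ be the greatest height of a point of $\Gamma\tau\cup\Gamma w$, and let $\rho$ be the hyperbolic distance from $w$ to $\Gamma\tau$. Move $\tau$ and $w$ into the standard fundamental domain. The four orders listed above, together with $k=12\ell+O(1)$, show that the numerator of $K$ has norm at most $X^C|\Delta(\tau)/\Delta(w)|^\ell e^{2\pi Y}$. The function $j$ has ramification index at most $3$, and $1/j$ is a local coordinate at the cusp. Hence $|j(w)-j(\tau)|\gg\min(1,\rho)^3e^{2\pi Y}$, and so
\[\|K(\tau,w)\be\,e(-\mu w)\|\le X^C\min(1,\rho)^{-3}|\Delta(\tau)|^\ell e^{\phi(w)}.\]
Since $E_2(w)\ll1+(\Im w)^{-2}$, we have $\phi\le\Phi(v)+1$ in a strip $v-X^{-C}\le\Im w\le v$. By the pigeonhole principle, this strip contains a horizontal line on which $\rho\ge X^{-C'}$. We apply~\eqref{exact} on that line. By~\eqref{norm}, each additional residue is at most $X^C|\Delta(\tau)|^\ell e^{\Phi(v)}$, and the theorem follows.
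\end{proof}

\section{Evaluating the Fourier coefficients}\label{seccoef}

By section~\ref{secmain}, only the first $r_0-\nu+1$ zeros of $G$ can contribute to $D$. We locate them using the coefficients $g(n)$.

\subsection{Fixed weight}
In this subsection constants may depend on $k$.

\begin{proposition}\label{fixedprop}
Fix $k$ and let $m$ be large. Then $\nu\le\max(\ell,0)+1$, and all zeros on $\cA$ are simple. If $\nu>0$ or $k>0$, then $D=0$. If $\nu\le0$, then~\eqref{negD} holds.
\end{proposition}

\begin{proof}
Fix the parity of $m$, and fix $n>\ell$ in $\nu+\Z$. By duality, $g(n)=-\sigma\sqrt2\,a_{2-k}(4n,m)$. If $n\le0$, then $f_{2-k,4n}$ is holomorphic, so $g(n)\ll\mu^C$.

If $n>0$, we use the method of Hardy and Ramanujan. Let $\bF'$ belong to $f_{2-k,4n}$, and put $v=\sqrt{n/\mu}$ and $n'=\max(n-\frac14,\frac n4)$. For $\Im w=v$ and $|\Re w|\le\frac12$ we have
\[-\sigma\sqrt2\,\be\cdot\bF'(w)=(w/i)^{k-2}e(n/w)+O(\mu^Ce^{2\pi n'/v}).\]
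Indeed, this follows from~\eqref{transf} if $\Im(-1/w)\ge1$. Otherwise every point of $\Gamma w$ has height at most $1/(4v)$, and both expressions are bounded by the error term. We integrate against $e(-\mu w)$ and apply Laplace's method at $w=iv$. This shows that $g(n)$ is positive and that
\[g(n)=\exp\left(4\pi\sqrt{\mu n}+O(\log\mu)\right).\]
The bound on $\nu$ follows, and we may now assume that $\nu$ is fixed. Note that $|g(\nu)|\ge1$.

Fix a large $n_1\in\nu+\Z$. Theorem~\ref{resthm} with $y=\sqrt{\mu/n_1}$ and $v=1/(2y)$ gives $|G|\le\mu^Ce^{2\pi\mu/y}$ at that height, because the error term is at most $\mu^Ce^{\pi\mu/y+O(y)}$. Cauchy's estimate then bounds the terms with $n\ge n_1$. So at height $u\sqrt\mu$, for $u$ in a compact subset of $(n_1^{-1/2},\infty)$, each term with $n\le n_1$ satisfies
\[|g(n)e(n\tau)|\le\exp\left(2\pi\sqrt\mu\,\big(2\sqrt{\max(n,0)}-nu\big)+O(\log\mu)\right).\]
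Equality holds for $n>0$ and for $n=\nu$, and the whole tail $n\ge n_1$ obeys the bound for $n_1$.

The dominant terms are therefore given by the upper concave hull of the points $(n,2\sqrt{\max(n,0)})$, $n\in\nu+\Z_{\ge0}$. By Lemma~\ref{goodlem}(a), each vertex with $0<n<n_1$ is good. We take $n_1>r_0+2$. If $\nu>0$, then every point is a vertex. So all $r\in\nu+\Z$ in $[\nu,r_1]$ are good, and $D=0$.

If $\nu\le0$, then $\sqrt n/(n-\nu)$ has its unique maximum over the positive $n\in\nu+\Z$ at $n=\nu+L$. So the vertices are $\nu$ and all $n\ge\nu+L$, and only the first $L$ zeros can contribute to $D$. Rescale $e(\tau)$ by a positive factor so that the terms $\nu$ and $\nu+L$ have equal size. By Hurwitz's theorem these $L$ zeros are simple and tend to the roots of $\zeta^L=-\operatorname{sgn}g(\nu)$. One of them is on $\cL$ if $-1$ is such a root, and none is otherwise. This is~\eqref{negD}.

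Finally, $k>0$ and $\nu\le0$ occur together only for $k=\frac32$ and $\nu=0$. By duality with $f_{1/2,0}=\sum q^{n^2}$, this happens exactly when $m$ is an odd square, and then $a_{3/2}(m,0)=-2$. So~\eqref{negD} gives $D=0$.
\end{proof}

Corollary~\ref{zagiercor} follows on inserting the values of $\nu$ and $W$.

\begin{proof}[Proof of Theorem~\ref{negthm}]
The proposition gives the value of $D$, and in all cases $D=-2\nu+O(1)$ with an absolute constant. Hence $Z=3\mu+\frac k3+\nu+O(1)$, as claimed.

Suppose that $\epsilon>0$ for all large $m$ of one parity. By duality, one component $F$ of a certain basis element of weight $2-k$ is then a finite Fourier sum. The function $y^{1-k/2}|F|$ is invariant under $\Gamma_0(4)$ and tends to $0$ uniformly as $y\to0$, so $F=0$. By~\eqref{transf} the other component vanishes too, which is absurd.
\end{proof}

\subsection{Large weight}

\begin{proposition}\label{largeprop}
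Let $k\to\infty$ with $m\ge k^{5/2}$, and suppose that $\alpha=\pi\sqrt{\mu/\ell^3}$ tends to $\alpha_\infty\in[0,\infty]$. If $e^{-\alpha_\infty}<\tilde q$, then eventually $D=0$ and all zeros on $\cA$ are simple. If $e^{-\alpha_\infty}>\tilde q$, then eventually $D>0$.
\end{proposition}

\begin{proof}
Put $Y=\sqrt{\mu/\ell}$. Then $k/Y$ and $\log M$ are $o(Y)$. Apply Theorem~\ref{resthm} with $y=Y/2$ and $v=1/Y$. The nonzero $T_\gamma$ in the sum are the $T_n$ with $|x-n|<y$, and the remaining $T_n$ total at most $Y^{-k}e^{2\pi\ell Y+o(\ell Y)}$. So at height $Y/2$ we have
\begin{equation}\label{halfY}
G=\sum_{n\in\Z}T_n+O\big(Y^{-k}e^{3\pi\ell Y+o(Y)}\big),\qquad|G|\le Y^{-k}e^{4\pi\ell Y+o(\ell Y)}.
\end{equation}
Taking Fourier coefficients gives, for $n>\ell$,
\[g(n)=2\pi(n/\mu)^{(k-1)/2}I_{k-1}(4\pi\sqrt{\mu n})+O\big(Y^{-k}e^{\pi Y(3\ell+n)+o(Y)}\big).\]

Let $\ell<n\le4\ell$. Debye's expansion \cite[10.41.3]{DLMF} gives
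\[I_{k-1}(z)\sim(2\pi z)^{-1/2}\exp\left(z-\frac{(k-1)^2}{2z}\right)\qquad(z>0,\ k^4/z^3\to0).\]
So the main term is at least $Y^{-k}e^{4\pi Y\sqrt{n\ell}+o(Y)}$. Since
\[4\sqrt{n\ell}-3\ell-n=(\sqrt n-\sqrt\ell)(3\sqrt\ell-\sqrt n)\ge\tfrac13(n-\ell)\ge\tfrac1{12},\]
the error term is negligible. Thus $\nu\le\ell+1$, and uniformly in this range
\[g(n)\sim\frac{\mu^{1/4-k/2}}{\sqrt2}e^{\lambda(n)},\qquad\lambda(n)=4\pi\sqrt{\mu n}+\left(\tfrac k2-\tfrac34\right)\log n-\frac{(k-1)^2}{8\pi\sqrt{\mu n}}.\]
Here $\lambda'(n)\sim2\pi\sqrt{\mu/n}$ and $\lambda''(n)\sim-\alpha_n$, where $\alpha_n=\alpha(\ell/n)^{3/2}$.

For $r\in\nu+\Z$ in $[\nu,2\ell]$, put $e(\tau)=e^{-\lambda'(r)}\zeta$ and write
\[G_r(\zeta)=\frac{G(\tau)}{g(r)e(r\tau)}=\sum_{j\ge\nu-r}b_j\zeta^j.\]
By Taylor's theorem, $0<b_j\le2e^{-c\alpha j^2}$ when $r+j\le4\ell$. For fixed $j$ it gives $\log b_j=-(1+o(1))\alpha_rj^2/2+o(1)$. Let $\zeta$ lie in a compact subset of $\mathbb C^\times$, and put $\rho=\sqrt{r/\ell}\le\sqrt2$. By~\eqref{halfY} and Cauchy's estimate, the terms with $r+j>4\ell$ total at most
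\[\exp\left(-2\pi\ell Y\left((2-\rho)^2/\rho+o(1)\right)\right)=o(1).\]

\emph{Case 1: $\alpha_\infty=\infty$.} Then $G_r=1+o(1)$ on $|\zeta|=1$, so every $r$ in $[\nu,2\ell]$ is good. Since $r_0<2\ell$, all zeros above $y_1$ are simple and lie on $\cL$.

\emph{Case 2: $0<\alpha_\infty<\infty$.} Uniformly in $r$ we have
\[G_r(\zeta)=\sum_{j\ge\nu-r}e^{-\alpha_rj^2/2}\zeta^j+o(1).\]
By Jacobi's triple product, the same sum over all $j\in\Z$ is at least a positive constant on $|\zeta|=1$. So there is a fixed $J$ such that every $r$ in $[\nu+J,2\ell]$ is good. Only the first $J$ zeros can therefore contribute to $D$.

Now $G_\nu$ tends locally uniformly on $\mathbb C$ to $\sum_{j\ge0}e^{-\alpha_\infty j^2/2}\zeta^j$. After a positive rescaling of $\zeta$, this is the partial theta function with $p=e^{-\alpha_\infty}$. It is transcendental of order zero, so it has infinitely many zeros. If $p<\tilde q$, then Hurwitz's theorem and the reality of the $b_j$ show that the first $J$ zeros of $G_\nu$ are simple and negative. Hence $D=0$. If $p>\tilde q$, then $G_\nu$ has a bounded nonreal zero, and $D>0$.

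\emph{Case 3: $\alpha_\infty=0$.} Here $b_1^2-2b_2\to-1$ for $r=\nu$. Put $R=e^Y$. By~\eqref{halfY} and the maximum principle, $\log|G_\nu|\le C\ell Y$ on $|\zeta|\le R$. Divide $G_\nu$ by the Blaschke product over its zeros $\zeta_i$ in $|\zeta|<R$, and apply the Borel--Carath\'eodory inequality to the logarithm of the quotient. This gives
\[b_1^2-2b_2=\sum_i\left(\zeta_i^{-2}-\bar\zeta_i^{\,2}R^{-4}\right)+O(\ell YR^{-2}).\]
If all the $\zeta_i$ were real, the right side would be at least $-o(1)$. So some $\zeta_i$ is nonreal, and $D>0$.
\end{proof}

\section{Proof of Theorem~\ref{asymthm}}\label{secasym}

We use the following fact \cite[Theorem~4.1.9]{Ho}. Suppose that a sequence of subharmonic functions on a domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. The Laplacians converge weakly along this subsequence.

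\subsection{Part (i)}
We may fix $b$ and the parity of $m$. Note that $\phi/\ell\to\varphi$, and that $v_t$ is the unique minimum point of $\varphi(iv)$. Put
\begin{gather*}
u_k=\ell^{-1}\log|G|-\log|\Delta|,\\
U(\tau)=\max\big(\{\varphi(iv_t)\}\cup\{\varphi(\gamma\tau)\mid h_\gamma>v_t,\ T_\gamma\ne0\}\big).
\end{gather*}
By Theorem~\ref{resthm}, the $u_k$ are locally uniformly bounded above. We claim that $u_k\to U$ almost everywhere.

Write $K=(\Delta(\tau)/\Delta(w))^aK_0$, with $K_0$ fixed. In~\eqref{exact} choose $v$ with $E_2(iv)=-\mu/a$, so that $v\to v_t$. The function $e(-\mu w)\Delta(w)^{-a}$ has a nondegenerate saddle at $iv$, and its modulus on the contour has a strict maximum there. Suppose that no $h_\gamma$ equals $v_t$ and that $\be'\cdot K_0(\tau,iv_t)\be\ne0$. By Laplace's method, the integral then contributes to $G$ a term of modulus $|\Delta(\tau)|^\ell e^{\ell\varphi(iv_t)+o(\ell)}$.

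The second condition excludes only a discrete set. Indeed, $2\pi iK_0(\tau,iv_t)\be$ has residue $\be$ at $\tau=iv_t$ if $v_t\ne1$. If $v_t=1$, two poles merge and the residue is $(I-\sigma H)\be\ne0$. So this vector is not identically zero, and by~\eqref{transf} neither of its components is.

Next, $\varphi(\gamma\tau)$ equals $6(\pi th_\gamma+\log h_\gamma)$ plus a function of $\tau$ alone. Letting $\tau$ approach $\gamma^{-1}\infty$ shows that the harmonic functions $\varphi\circ\gamma$ are distinct and nonconstant. So for almost every $\tau$ a single contribution to~\eqref{exact} is exponentially larger than the others. This proves the claim. It follows that $\ell^{-1}$ times the counting measure of the zeros of $G$ tends weakly to $\frac1{2\pi}\nabla^2U$. This measure has no atoms, since $U$ is locally bounded.

The two ends of $\cL$ contribute $o(k)$ zeros. For $y>1/v_t$ the function $U$ is constant. As $\nu>\ell$, each $u_k$ is subharmonic in the variable $e(\tau)$ at the origin too, so the weak convergence extends over the cusp. For small $y$, Theorem~\ref{resthm} with $v=v_t$ has the single term $T_{1/2}$ on $\cL$. This term exceeds the error by a factor $e^{ck/y}$, so $G\ne0$ there.

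Consider a point of $\cL$ with $\theta<\frac{2\pi}3$. All nonzero terms other than $T_0$ and $T_1$ have $h_\gamma<\sin\theta$. If $\sin\theta<v_t$, then $U$ is locally constant. If $\sin\theta>v_t$, then $-3t<E_2(i)=3/\pi$, so $\pi th+\log h$ is increasing on $(0,1]$. Thus $T_0$ and $T_1$ are the largest terms, and both have $\varphi(\gamma\tau)=\varphi(e^{i\theta})$. So $U$ is constant near all but countably many of the points with $\theta\notin I_t$.

Near a compact subset of $I_t$ we have $G=T_0+T_1+o(|T_0|+|T_1|)$. By~\eqref{online}, the limit measure on $I_t$ is $\lim dr/\ell$, and the sign changes of the cosine give asymptotically that many zeros on $\cL$ itself. Note that $dr=\frac1{2\pi}(k+\pi m\sin\theta)\,d\theta$.

Now let $\theta>\frac{2\pi}3$, and put $h'=h_{1/2}$. Any other $h=h_\gamma$ satisfies $h\le\sin\theta<\min(h',1/h')$. Suppose that $h>v_t$. Then $v_t<1$ and $h+h'<v_t+v_t^{-1}$. Also
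\[-3t(v_t+v_t^{-1})<v_tE_2(iv_t)+v_t^{-1}E_2(i/v_t)=6/\pi.\]
Hence
\[\pi t(h'-h)+\log\frac{h'}h>(h'-h)\left(\pi t+\frac2{h+h'}\right)>0.\]
So $T_{1/2}$ is strictly the largest term, and $U$ is harmonic near all but countably many of these points. This proves the formula for $\lim Z/k$.

Finally, $U$ is constant above $i/v_t$ and is larger just below it. So $G$ has $\gg k$ zeros in any fixed neighbourhood of $i/v_t$. If $m\ge0$, then $v_t<1$, and~\eqref{defect} gives $D\gg k$.

\subsection{Part (ii)}
Let $1/Y$ be the minimum point of $\phi(iv)$, and put $\Lambda=\mu/Y^3$. Then $Y\sim\sqrt{\mu/\ell}\to\infty$, $\Lambda\sim2\sqrt{a^3/m}$, and $\log M=o(\Lambda)$. The function $\chi(\tau)=\phi(-1/\tau)-\Phi(1/Y)$ is even in $x$ and vanishes to second order at $iY$. Up to a constant it is the real part of
\[2\pi i\mu/\tau-12\ell\log\tau-\ell\log\Delta(\tau).\]
The second derivative of this expression is $(1+o(1))4\pi i\mu/\tau^3$ for $y\asymp Y$ and bounded $x$. Therefore, for $|x|\le\frac12$ and $Y/2\le y\le Y$,
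\[\chi(\tau)\ge2\pi\Lambda\left((1+o(1))(Y-y)^2-(\tfrac14+o(1))(Y/y)^3\right).\]
Fix a small $\eta>0$. It follows that all heights in $[Y/2,Y-\frac12-\eta]$ are regular, with $v=1/Y$. We have $r(Y/2)\sim4\ell>r_0$ and $-r'\asymp\Lambda$ on this interval. So all zeros with $y_1<y<Y-\frac12-2\eta$ lie on $\cL$.

For $\tau\in\mathbb C$, let $u_k(\tau)$ be the value of $\Lambda^{-1}(\log|G|-\ell\log|\Delta|-\Phi(1/Y))$ at $\tau+iY$. Define $U$ of period $1$ by setting, for $|x|\le\frac12$,
\[U(\tau)=2\pi(y^2-x^2)\ \text{ if }y<-|x|,\qquad U(\tau)=0\ \text{ otherwise.}\]
Apply Theorem~\ref{resthm} at $\tau+iY$ with $v=1/Y$. Only terms $T_n$ occur, none occurs if $y\ge0$, and $|T_n|$ decreases with $|x-n|$. Hence $u_k\le U+o(1)$ locally uniformly, and $u_k\to U$ where $U>0$ and $|x|<\frac12$.

Let $u$ be a subharmonic limit of a subsequence. Then $u\le U$, with equality where $U>0$. By upper semicontinuity $u(0)\ge0$. If $u$ did not vanish identically on $y>0$, Hopf's lemma would give $u\le-cy$ there near $0$. The mean of $u$ over $|\tau|=\rho$ would then be at most $-c'\rho+2\pi\rho^2$. This is negative for small $\rho$, which is impossible. So $u=0$ on $y>0$, and the maximum principle gives $u=U$ everywhere.

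As in part (i), the convergence extends over the cusp. The measure $\frac1{2\pi}\nabla^2U$ has mass $8\int_0^{1/2}x\,dx=1$ on the two segments $y=-|x|$, $|x|\le\frac12$. The rest of its mass is on $x=\frac12$, $y\le-\frac12$, where it has locally bounded density. So $G$ has $(1+O(\eta))\Lambda$ zeros above $Y-\frac12-2\eta$, and $O(\eta\Lambda)$ of these lie on $\cL$. Letting $\eta\to0$ gives $D\sim\Lambda$.\qed

\section{Bounds}\label{secbounds}

We now deduce Propositions~\ref{lineprop} and~\ref{threeprop} from Theorem~\ref{resthm}, under the assumptions of section~\ref{secmain}. With $p=e^{-2\pi\Im w}$, the product formula for $\Delta$ gives
\[\big|\log|\Delta(w)|+2\pi\Im w\big|\le\frac{24p}{(1-p)^2}\le\begin{cases}0.45,&\Im w\ge0.64,\\0.11,&\Im w\ge0.86,\\0.01,&\Im w\ge\frac43.\end{cases}\]
In particular, the invariant function $(\Im w)^6|\Delta(w)|$ is at most $e^{0.11}(3/\pi e)^6$. When $\ell<0$ we write $\delta=\mu/|\ell|\ge\frac32$, and we obtain
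\begin{equation}\label{Phineg}
\Phi(v_0)\le|\ell|(6\log\delta+0.11),\qquad v_0\le2/\pi<0.64.
\end{equation}

\begin{lemma}\label{highlem}
Let $v=0.64$ if $\ell\ge0$, and let $v=v_0$ if $\ell<0$. Then $\phi(w)-\Phi(v)\gg M\Im w$ for $\Im w\ge0.86$.
\end{lemma}

\begin{proof}
If $\ell\ge0$, the difference is at least $2\pi(\mu+\ell)(\Im w-0.64)-0.56\ell$, which suffices. If $\ell<0$, it is at least
\[|\ell|\left(2\pi(\delta-1)\Im w-6\log\delta-0.22\right).\]
The bracket increases in both $\delta$ and $\Im w$, and it exceeds $0.04$ at $\delta=\frac32$, $\Im w=0.86$. It is therefore $\gg\delta\Im w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{threeprop}]
The second claim follows from~\eqref{norm} and~\eqref{mono}. The first follows from the corresponding estimate for $\bF$ and the $\bT_\gamma$. That estimate is invariant under $\Gamma$, so we may take $\tau$ in the standard fundamental domain. Apply Theorem~\ref{resthm} with $v$ as in Lemma~\ref{highlem}. The lemma bounds the error term. Since $h^{k/2}e^{2\pi\mu h}$ increases for $h\ge v$, each term with $v<h_\gamma\le0.8$ has norm at most $(0.8/y)^{cM}\|\bT_\infty\|$. There are at most $(M+y)^C$ such terms.
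\end{proof}

\begin{proof}[Proof of Proposition~\ref{lineprop}(a)]
If $\sin\theta\ge0.86$, we apply Lemma~\ref{highlem} to $w=-1/\tau$. So assume that $y\ge\frac{\sqrt3}2$ and $r=r(y)\ge r_0$. Put
\[R=y^2+\tfrac14,\qquad t=\frac1{2y}\le\frac1{\sqrt3},\qquad E=y(r-r_0+1)+|\ell|.\]
Each of $y$, $r$, $|k|$ is $O(E)$, and $\mu\le(r+|k|)R$. Hence $E\gg M^{1/3}$. Also $|k|+\mu/y\ge yr\gg E$, and $r\ge1$ forces $y\le M$. It is enough to show that the left side of~\eqref{regular} is $\gg E$. Whenever $2\pi\mu h+6\ell\log h$ increases for $h\ge\sin\theta$, we have
\begin{equation}\label{philow}
\phi(-1/\tau)\ge2\pi\mu y/R-6\ell\log R+2\pi\ell y-0.11|\ell|\qquad(|x|\le\tfrac12).
\end{equation}

\emph{Case 1: $\ell\ge0$.} Take $v=\frac34\sin\theta$, and put $V=1/v=\frac43y+\frac23t\ge\frac43$. Then
\[\Phi(v)\le2\pi\mu v-12\ell\log V+2\pi\ell V+0.01\ell.\]
We have $V^2/R=\frac{16}9(1+t^2)$ and $\mu y/R\ge ry-6\ell/\pi-O(1)$. So by~\eqref{philow} the left side of~\eqref{regular} is at least
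\[\frac{\pi y}2\left(r-\frac43\ell\right)+\ell\left(12\log\frac43-3.12+6\log(1+t^2)-\frac{4\pi t}3\right)-O(1).\]
Since $6\log(1+t^2)\ge5t^2$, the second bracket exceeds $-0.55$. Also $\frac{\pi y}2(\frac95-\frac43)>0.63$. The whole expression is thus at least $\frac{\pi y}2(r-\frac95\ell)+0.08\ell-O(1)\gg E$.

\emph{Case 2: $\ell<0$.} Define $u$ by $\mu/R=|\ell|(1+u/y)$. From $\arctan t\ge\frac{\pi\sqrt3}6t$ we get
\[|\ell|u\ge y(r-|\ell|)+\sqrt3|\ell|-O(1).\]
As $C_0$ is large, this gives $u\ge\sqrt3$ and $|\ell|u\ge E$. In particular $\sin\theta=|\ell|(y+u)/\mu>\frac43v_0$. By~\eqref{Phineg} and~\eqref{philow}, the left side of~\eqref{regular} is at least
\[|\ell|\left(2\pi u-6\log(1+2u/\sqrt3)-0.22\right)\ge2|\ell|u\ge2E.\]
Here we used that $\log(1+2u/\sqrt3)\le(u\log3)/\sqrt3$ for $u\ge\sqrt3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lineprop}(b)]
By symmetry we may take $0\le x\le\frac12$. Put $P=|k|+\mu/y\ge M^{1/4}$. Since $C_1$ is large, Theorem~\ref{resthm} and~\eqref{regular} give
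\[G=\sum_{h_\gamma>v}T_\gamma+O(|T_0|/M).\]
The sum has at most $M^C$ terms, and it includes $T_0$ and $T_1$. Every finite cusp has $h_\gamma\le h_0\asymp1/y$. For the finite cusps in the sum,
\begin{equation}\label{decay}
\log\frac{|T_0|}{\|\bT_\gamma\|}=\int_{h_\gamma}^{h_0}\left(\frac k2+2\pi\mu h\right)\frac{dh}h\ge cP\left(1-\frac{h_\gamma}{h_0}\right).
\end{equation}
Indeed, $\frac k2+2\pi\mu h$ is nonnegative for $h\ge v$, and it is $\gg P$ for $h\ge\frac78h_0$. This is clear if $\ell\ge0$. If $\ell<0$, it follows from $\frac k2+2\pi\mu h\ge2\pi\mu(h-v_0)$, $v_0\le\frac34h_0$ and $|k|\ll\mu v_0$.

For nonintegral cusps other than $\frac12$ we have $h_\gamma\le\frac49h_0$, so these terms total $o(|T_0|)$. For the cusp $\frac12$ we have $1-h_{1/2}/h_0\ge\frac34(1-y_*^2/y^2)$. So $|T_{1/2}/T_0|$ is as small as we please once $y\ge y_*+C/M$ with $C$ large. It remains to show that $\Re\sum_nT_n/T_0\ge c$, where $n$ runs over the integral cusps in the sum.

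For real $t$ let
\[\beta(t)=k\arctan\frac ty+\frac{2\pi\mu t}{t^2+y^2}-2\pi r(y)t.\]
This function vanishes at $0$ and $\pm\frac12$, and $\beta'''\ll P/y^3$. Hence $\beta(t)\ll Py^{-3}|t||t^2-\frac14|$. Since $r(y)\in\nu+\Z$, we find from~\eqref{terms} and~\eqref{decay} that, with $t=x-n$,
\[\arg\frac{T_n}{T_0}\equiv\beta(t)-\beta(x)\pmod{2\pi},\qquad\log\left|\frac{T_0}{T_n}\right|\ge cP\,\frac{t^2-x^2}{t^2+y^2}.\]

Suppose first that $P\ge y^2\log^2M$. For $n\ne0,1$ we have $t^2-x^2\ge1$, so these terms total $o(|T_0|)$. Moreover $T_1/T_0=e^{-u+i\psi}$, where $u\gg Py^{-2}(1-2x)$ and $\psi\ll Py^{-3}(1-2x)\ll u$. So either $|\psi|\le\frac\pi2$ or $u\ge c$. In both cases $\Re(1+T_1/T_0)$ is at least a positive absolute constant.

Suppose finally that $P<y^2\log^2M$, and put $t_0=2yP^{-1/2}\log M\in[2,y]$. The terms with $|t|>t_0$ are each at most $e^{-c\log^2M}|T_0|$, so they total $o(|T_0|)$. For $|t|\le t_0$ we have $\beta(t)\ll P^{-1/2}\log^3M=o(1)$, so $\Re(T_n/T_0)>0$. The term $n=0$ contributes $1$, and the proof is complete.
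\end{proof}

\end{document}
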